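\documentclass[a4paper]{amsart}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\frakt}{\mathfrak{t}}
\newcommand{\frakz}{\mathfrak{z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\CS}{CS}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\avg}{avg}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjec}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
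\title[Quantum invariants of torus bundles]{A short proof of the asymptotic
expansion conjecture for torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the asymptotic expansion conjecture for the quantum
$\SU(N)$-invariants of torus bundles by one calculation, valid for every $N$
and every monodromy. The invariant is an alternating sum of Gauss sums indexed
by the Weyl group. Reciprocity evaluates each of them, and Stokes' theorem
identifies the resulting phases as Chern--Simons values. For $N=2$ this gives
the theorem of Andersen and J{\o}rgensen, including its phases and growth
rates, and the growth rate conjecture for all torus bundles. We also rederive
their formulas for $\SU(3)$ and for bundles containing a knot.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The conjectures}
Fix $G=\SU(N)$ and a level $k\ge0$. Put $r=k+N$ and $e(x)=\exp(2\pi ix)$. For a
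closed oriented $3$-manifold $M$, let $Z_k(M)$ be the
Witten--Reshetikhin--Turaev invariant \cite{Wit,RT,Tu}, and let $\calM$ be the
moduli space of flat $G$-connections on $M$. The Chern--Simons action
\[
 \CS(A)=\frac1{8\pi^2}\int_M\tr\bigl(dA\wedge A+\tfrac23A\wedge A\wedge A\bigr)
 \in\R/\Z
\]
is locally constant on $\calM$, so it takes finitely many values
$c_0,\dots,c_m$ there. Witten's path integral suggests the following two
statements \cite{And02}.

\begin{conjec}[Asymptotic expansion conjecture, AEC]\label{aec}
There are constants $d_j\in\frac12\Z$ and $b_j,a_j^l\in\C$ such that, with
$d=\max_jd_j$ and for every $L\ge0$,
\[
 Z_k(M)=\sum_{j=0}^m e(rc_j)\,r^{d_j}b_j\Bigl(1+\sum_{l=1}^La_j^lr^{-l/2}\Bigr)
 +O\bigl(r^{d-(L+1)/2}\bigr).
\]
\end{conjec}

If $b_j\ne0$, we call $c_j$ a \emph{phase} and $d_j$ its \emph{growth rate}.
The expansion is \emph{exact} if it converges to $Z_k(M)$ for every $k$. Write
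$h^i_A$ for the dimension of the $i$-th cohomology group of $M$ with
coefficients in the adjoint local system of $A$.

\begin{conjec}[Growth rate conjecture]\label{grc}
Let $\calM_j\subset\calM$ be the locus where $\CS=c_j$. Then $2d_j$ is the
largest number that occurs as the constant value of $h^1_A-h^0_A$ on a
non-empty Zariski open subset of $\calM_j$.
\end{conjec}

\subsection{Earlier work on torus bundles}
Let $T_U$ be the torus bundle with monodromy $U\in\SL(2,\Z)$. Jeffrey
\cite{Jef} computed $Z_k(T_U)$ by Gauss sum reciprocity for $\SU(2)$ and
$\tr U\ne\pm2$, and for general groups when the lower left entry of $U$ is $1$;
see also \cite{Jef2}. Charles \cite{Cha} treated all hyperbolic $U$ and all
simple, simply connected groups, using Fourier integral operators. Andersen and
J{\o}rgensen \cite{AJ} dealt with trace $\pm2$ for $\SU(2)$. Together with
Jeffrey's formulas this gave their main theorem
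\cite[Theorem~3.4.2]{AJ}: the $\SU(2)$-invariant of every torus bundle has an
exact expansion as in Conjecture~\ref{aec}, with explicit phases and growth
rates. For trace $2$ they also proved Conjecture~\ref{grc} for $\SU(2)$ and
Conjecture~\ref{aec} for $\SU(3)$. Bundles of trace $\pm2$ are Seifert fibred,
so for $\SU(2)$ they also fall under Hansen's work \cite{Han}. A related
formula for $\mathrm U(N)$ and trace $2$ appears in the physics literature
\cite{Cap}.

Several of our ingredients come from earlier work. Averaging over the Weyl group
and then applying reciprocity is Jeffrey's idea, and her calculation for
general groups is the one-letter case of Proposition~\ref{quantum}. The cyclic
tridiagonal form attached to a word in the generators of $\SL(2,\Z)$ is used in
abelian Chern--Simons theory by Ganor, Moore, Sun and Torres-Chicon
\cite{GMST,GST}, and for $\SU(2)$ by Chun, Gukov, Park and Sopenko \cite{CGPS}.
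The reciprocity law goes back to Cauchy, Kronecker and Krazer, and the idea of
proving it on a finite abelian group is taken from Deloup \cite{Del} and Turaev
\cite{TuRec}. Chern--Simons values of torus bundles were computed by Kirk and
Klassen \cite{KK} for $\SU(2)$ and by Jeffrey \cite{Jef} in general.

\subsection{Results and outline}
Section~\ref{review} recalls the definition of $Z_k(T_U)$. Section~\ref{sun}
proves a formula for this invariant that holds for all $N$ and $U$ and implies
the AEC (Theorem~\ref{main}). Section~\ref{su2} reads off the main theorem of
\cite{AJ} (Theorem~\ref{summary}) and proves the $\SU(2)$ growth rate
conjecture for all torus bundles (Theorem~\ref{growth}).
Section~\ref{further} derives the closed formulas of \cite{AJ} for trace $2$.

The simplification comes from writing $U$ as a word in the generators and never
multiplying the word out. On the quantum side, the word gives a Gauss sum with
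one variable for each letter. The form may be degenerate, and its radical
accounts for the growth in $r$. On the classical side, the same word cuts $T_U$
into cylinders. On each cylinder the connection is independent of one
coordinate, and the Chern--Simons form has an explicit primitive. The two
calculations then agree letter by letter.

The proof of Theorem~\ref{main} therefore has no cases. It needs neither the
matrix entries of a general mapping class, nor a tiling by alcoves, nor theta
characteristics, nor a list of the components of $\calM$. Beyond the definition
of the invariants and standard facts about flat connections, it uses only
Gauss's evaluation
\begin{equation}\label{gauss}
 \sum_{j\bmod 2q}e\Bigl(\frac{j^2}{4q}\Bigr)
 =e\Bigl(\frac{\sgn q}8\Bigr)\sqrt{2\abs q},\qquad q\in\Z\setminus\{0\}.
\end{equation}

\section{Review of the invariants}\label{review}

\subsection{The quantum representations in genus one}
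Let $\frakt$ be the space of real traceless diagonal $N\times N$ matrices, with
inner product $\langle\xi,\eta\rangle=\tr(\xi\eta)$. The matrices with integer
entries form an even lattice $\Lambda$, which has index $N$ in its dual
$\Lambda^*$. The Weyl group $W=S_N$ permutes the entries. The group
$D=\Lambda^*/r\Lambda$ has order $Nr^{N-1}$. On functions $D\to\C$ define
\begin{align*}
 (\mathsf Sf)(\lambda)&=e\Bigl(\frac{N(N-1)}8\Bigr)\abs D^{-1/2}
   \sum_{\mu\in D}e\Bigl(-\frac{\langle\lambda,\mu\rangle}r\Bigr)f(\mu),\\
 (\mathsf Tf)(\lambda)&=e\Bigl(\frac{\abs\lambda^2}{2r}-\frac{N^2-1}{24}\Bigr)
   f(\lambda).
\end{align*}
Both operators commute with $W$, so they preserve the space $V_k$ of functions
with $f(w\lambda)=\det(w)f(\lambda)$. Such a function vanishes on the walls of
$W\ltimes r\Lambda$ and is freely determined by its values inside the
fundamental alcove. In these coordinates $\mathsf S$ and $\mathsf T$ are the
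Kac--Peterson matrices. Thus $V_k$ is the TQFT space of the torus, and
\[
 S=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\mapsto\mathsf S,\qquad
 T=\begin{pmatrix}1&1\\0&1\end{pmatrix}\mapsto\mathsf T
\]
is the quantum representation $\rho_k$ of $\SL(2,\Z)$ on $V_k$; see
\cite[Ch.~13]{Kac} and \cite[\S3.3]{BK}. For its agreement with the
skein-theoretic construction used in \cite{AJ}, see \cite{AU}.

\subsection{Invariants of torus bundles}
Let $\Sigma=\R^2/\Z^2$, with coordinates $(x,y)$. We close up the mapping
cylinder of $U$ to obtain
\[
 T_U=\bigl(\Sigma\times[0,1]\bigr)/\bigl((p,1)\sim(Up,0)\bigr),
\]
oriented by $dx\wedge dy\wedge dt$. The TQFT axioms give
\begin{equation}\label{trace}
 Z_k(T_U)=e\Bigl(\frac{\nu k(N^2-1)}{24r}\Bigr)\tr\rho_k(U),
\end{equation}
where the integer $\nu$ records the $2$-framing and does not depend on $k$
\cite{Ati,Jef,Tu}. The first factor is a non-zero constant times
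$\exp(\mathrm{const}/r)$. It affects neither the conjectures, nor exactness,
nor the phases and growth rates. We take $\nu=0$ until Section~\ref{further}.

\section{The case $G=\SU(N)$}\label{sun}

We regard $z=(\xi,\eta)\in\frakt^2$ as a row vector and associate to it the
flat connection
\[
 A_z=2\pi i(\xi\,dx+\eta\,dy)
\]
on $\Sigma$. Then $U^*A_z=A_{zU}$, and the holonomy of $A_z$ depends only on
$z$ modulo $\Lambda^2$. For $w\in W$ consider the compact abelian Lie group
\[
 F_w=\{z\in(\frakt/\Lambda)^2: zU=wz\}.
\]
We write $\avg$ for the mean of a function on a finite set, and also for the
mean over a period of a periodic function on a lattice.

\subsection{The quantum invariants}
We start with reciprocity, in a form that requires no parity conditions.

\begin{lem}\label{recip}
Let $\Gamma$ be a lattice spanning a real vector space $E$. Let $B$ be a
non-degenerate symmetric bilinear form on $E$ that is rational on $\Gamma$, and
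put $Q(u)=\frac12B(u,u)$. Let $\sigma$ be the signature of $B$, let $\Delta$ be
the absolute value of its Gram determinant on $\Gamma$, and let
$\Gamma^\#=\{v\in E:B(v,\Gamma)\subset\Z\}$. Then for $\psi\in\Q\Gamma$,
\[
 \avg_{u\in\Gamma}e\bigl(Q(u)+B(u,\psi)\bigr)
 =e(\sigma/8)\sqrt\Delta\,\avg_{v\in\Gamma^\#}e\bigl(-Q(v+\psi)\bigr).
\]
\end{lem}

\begin{proof}
Diagonalize $B$ over $\Q$ and rescale. This gives an orthogonal basis $(u_i)$
of $E$ in $\Gamma\cap\Gamma^\#$ for which $q_i=Q(u_i)$ and $B(u_i,\psi)$ are
integers. Let $\Gamma_0$ be its $\Z$-span. Then $\Gamma_0^\#$ contains
$\Gamma$, $\Gamma^\#$ and $\psi$, and $e(Q)$ is a function on the group
$H=\Gamma_0^\#/\Gamma_0$, whose order is $\Delta\,[\Gamma:\Gamma_0]^2$. The
vectors $u_i/2q_i$ form a basis of $\Gamma_0^\#$, so \eqref{gauss} gives
\[
 g:=\sum_{u\in H}e(Q(u))=e(\sigma/8)\sqrt{\abs H}
 =e(\sigma/8)\sqrt\Delta\,[\Gamma:\Gamma_0].
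\]
For $v\in\Gamma^\#$, replacing $u$ by $u+v+\psi$ in this sum yields
\[
 g\,e\bigl(-Q(v+\psi)\bigr)
 =\sum_{u\in H}e\bigl(Q(u)+B(u,\psi)\bigr)\,e\bigl(B(u,v)\bigr).
\]
Average over $v$. The last factor becomes $1$ if $u\in\Gamma/\Gamma_0$ and $0$
otherwise. Now divide by $[\Gamma:\Gamma_0]$.
\end{proof}

Since $S$ and $T$ generate $\SL(2,\Z)$ and $S^4=1$, we can write
\[
 U=R_1\cdots R_n,\qquad
 R_j=T^{m_j}S=\begin{pmatrix}m_j&-1\\1&0\end{pmatrix},\qquad n\ge3.
\]
Fix $w\in W$. For $v=(v_1,\dots,v_n)\in\frakt^n$ put $v_0=w^{-1}v_n$ and
$v_{n+1}=wv_1$, and define
\begin{equation}\label{form}
 \ell_j=m_jv_j-v_{j-1}-v_{j+1},\qquad
 Q_w(v)=\sum_{j=1}^n\Bigl(\frac{m_j}2\abs{v_j}^2-\langle v_j,v_{j+1}\rangle\Bigr)
 =\frac12\sum_{j=1}^n\langle\ell_j,v_j\rangle .
\end{equation}
The associated bilinear form is $B_w(v,v')=\sum_j\langle\ell_j,v'_j\rangle$.
Let
\[
 X_w=\{v:\text{all }\ell_j\in\Lambda\},\qquad K_w=\{v:\text{all }\ell_j=0\}.
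\]
Then $K_w$ is both the radical of $B_w$ and the identity component of $X_w$.
The pairs $z_j=(v_j,-v_{j-1})$ satisfy
\begin{equation}\label{step}
 z_jR_j=z_{j+1}+(\ell_j,0),\qquad z_{n+1}=wz_1 .
\end{equation}
Modulo $\Lambda$, an element of $X_w$ is therefore a sequence that obeys the
recursion $z_{j+1}=z_jR_j$ and ends at $wz_1$. Such a sequence is determined by
$z_1$, and it exists exactly when $z_1U=wz_1$. Hence
\begin{equation}\label{iso}
 X_w/\Lambda^n\cong F_w\quad\text{by }v\mapsto z_1,\qquad\text{and}\qquad
 \dim K_w=\dim F_w .
\end{equation}

Put $\Gamma=(\Lambda^*)^n$. The subspace $K_w$ is rational, so the image of
$\Gamma$ in $\frakt^n/K_w$ is a lattice. Its dual with respect to $B_w$ is
$X_w/K_w$. Let $\sigma_w$ and $\Delta_w$ be the signature and the absolute Gram
determinant of $B_w$ on this image, and put
\begin{equation}\label{const}
 C_w=\frac{\zeta\det w}{N!}\,e(\sigma_w/8)\sqrt{N^n\Delta_w},\qquad
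 \zeta=e\Bigl(\frac{nN(N-1)}8-\frac{N^2-1}{24}\sum_jm_j\Bigr).
\end{equation}
These constants are non-zero and do not depend on $k$.

\begin{prop}\label{quantum}
For every $k\ge0$,
\[
 Z_k(T_U)=\sum_{w\in W}C_w\,r^{\frac12\dim F_w}
 \avg_{v\in X_w/K_w}e\bigl(-rQ_w(v)\bigr).
\]
\end{prop}

\begin{proof}
Up to the roots of unity collected in $\zeta$, the $(\lambda,\mu)$ entry of
$\mathsf T^m\mathsf S$ is
$\abs D^{-1/2}e\bigl((\frac m2\abs\lambda^2-\langle\lambda,\mu\rangle)/r\bigr)$.
Multiply the $n$ matrices, compose with the projection
$\frac1{N!}\sum_w\det(w)\,w$ onto $V_k$, and take the trace. The result is
\[
 Z_k(T_U)=\frac\zeta{N!}\sum_{w\in W}\det(w)\,\abs D^{n/2}
 \avg_{u\in\Gamma}e\bigl(Q_w(u)/r\bigr).
\]
Apply Lemma~\ref{recip}, with $\psi=0$, to the form $Q_w/r$ on $\frakt^n/K_w$.
This space has dimension $p=n(N-1)-\dim F_w$. The determinant is
$r^{-p}\Delta_w$ and the dual lattice is $r(X_w/K_w)$, so
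\[
 \avg_{u\in\Gamma}e\bigl(Q_w(u)/r\bigr)
 =e(\sigma_w/8)\sqrt{r^{-p}\Delta_w}\,
 \avg_{v\in X_w/K_w}e\bigl(-rQ_w(v)\bigr).
\]
Finally, $\abs D^nr^{-p}=N^nr^{\dim F_w}$.
\end{proof}

\subsection{Flat connections and their Chern--Simons values}
It remains to recognize $-Q_w(v)$ as a Chern--Simons value. We do this one
letter at a time.

\begin{lem}\label{cylinder}
Let $z=(\xi,\eta)\in\frakt^2$, $w\in W$ and $\ell\in\Lambda$, and put
$z'=(\xi',\eta')=wz+(\ell,0)$. There is a flat connection on
$\Sigma\times[0,1]$ that equals $A_z$ near $t=0$ and $A_{z'}$ near $t=1$, and
whose Chern--Simons integral is $\frac12\langle\ell,\eta'\rangle$. For
$z'=wz+(0,\ell)$ the same holds with integral $-\frac12\langle\ell,\xi'\rangle$.
\end{lem}

\begin{proof}
Choose $g\in G$ such that $\Ad g^{-1}$ acts on $\frakt$ as $w$. Since $G$ is
connected and simply connected, there is a smooth map
$u=u(x,t)\colon\R/\Z\times[0,1]\to G$ equal to $1$ near $t=0$ and to
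$g\exp(2\pi i\ell x)$ near $t=1$. The connection $A=u^{-1}A_zu+u^{-1}du$ is
flat and has the required boundary values.

Write $A=\theta+Y\,dy$, where the $1$-form $\theta$ and the function $Y$
involve only $x$ and $t$. Flatness says that $d\theta=-\theta\wedge\theta$ and
$dY=Y\theta-\theta Y$, which gives
$d\tr(Y\theta)=\tr(Y\theta\wedge\theta)$. Hence
\[
 \tr\bigl(dA\wedge A+\tfrac23A^3\bigr)=-\tfrac13\tr A^3
 =-\tr(Y\theta\wedge\theta)\wedge dy=d\bigl(-\tr(Y\theta)\wedge dy\bigr).
\]
The primitive on the right equals $4\pi^2\langle\xi,\eta\rangle\,dx\wedge dy$
at $t=0$, and $4\pi^2\langle\xi',\eta'\rangle\,dx\wedge dy$ at $t=1$. By
Stokes' theorem the Chern--Simons integral is
$\frac12(\langle\xi',\eta'\rangle-\langle\xi,\eta\rangle)
=\frac12\langle\ell,\eta'\rangle$. For the last assertion, interchange $x$ and
$y$, which reverses the orientation.
\end{proof}

\begin{prop}\label{classical}
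A flat connection on $\Sigma$ extends to a flat connection on $T_U$ if and only
if it is gauge equivalent to $A_z$ for some $z\in\bigcup_wF_w$. All its
extensions have the same Chern--Simons value, which we denote by $\CS(z)$. If
$v\in X_w$ corresponds to $z\in F_w$ under \eqref{iso}, then
\[
 \CS(z)=-Q_w(v)\pmod\Z .
\]
\end{prop}

\begin{proof}
Commuting unitary matrices can be diagonalized simultaneously, so every flat
connection on $\Sigma$ is equivalent to some $A_z$. An extension to $T_U$
amounts to an element $h\in G$ that conjugates the holonomy of $A_z$ to that of
$A_{zU}$. Two diagonal pairs are conjugate exactly when they differ by a
permutation, which proves the first claim. The possible $h$ form a coset of the
centralizer of the holonomy. This is a connected group
$\mathrm S(\mathrm U(n_1)\times\dots\times\mathrm U(n_s))$, and the second
claim follows because $\CS$ is locally constant.

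Now let $v\in X_w$, and read indices modulo $n$. By \eqref{step} and
Lemma~\ref{cylinder}, there are $n$ cylinders with flat connections, the $j$-th
running from $A_{z_{j+1}}$ at the bottom to $A_{z_jR_j}=R_j^*A_{z_j}$ at the
top. Here the lemma is applied with the identity of $W$ for $j<n$, and with $w$
for the last cylinder, whose bottom is $A_{z_1}$. The $j$-th integral is
$-\frac12\langle\ell_j,v_j\rangle$. Glue the top of cylinder $j$ to the bottom
of cylinder $j-1$ by $R_j$. We obtain $T_U$ with a flat connection that extends
$A_{z_1}$. By \eqref{form}, the integrals add up to $-Q_w(v)$.
\end{proof}

Since $Q_w$ is invariant under translation by $K_w$, the function $\CS$ is
constant on each component of $F_w$. By \eqref{iso}, the set of components is
$\pi_0F_w=X_w/(K_w+\Lambda^n)$. Propositions~\ref{quantum} and~\ref{classical}
now combine to give the following.

\begin{thm}\label{main}
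For every $N\ge2$, every $U\in\SL(2,\Z)$ and every $k\ge0$,
\begin{equation}\label{formula}
 Z_k(T_U)=\sum_{w\in W}C_w\,r^{\frac12\dim F_w}
 \avg_{z\in\pi_0F_w}e\bigl(r\CS(z)\bigr),
\end{equation}
where the $C_w$ are the non-zero constants \eqref{const}. The numbers $\CS(z)$
in this finite sum are precisely the Chern--Simons values of $T_U$. In
particular Conjecture~\ref{aec} holds for all torus bundles and all $N$, and
the expansion is exact. \qed
\end{thm}

\section{The case $G=\SU(2)$}\label{su2}

\subsection{Phases and growth rates of torus bundles}
Identify $\diag(\xi,-\xi)$ with $\xi\in\R$. Then $\Lambda=\Z$,
$\langle\xi,\eta\rangle=2\xi\eta$ and $W=\{\pm1\}$. A matrix of trace $\pm2$
has a primitive integral eigenvector, so it is conjugate to $\pm T^{-b}$ for
some $b\in\Z$. Table~\ref{table} therefore covers all torus
bundles.\footnote{In the table of \cite{AJ}, the matrices of the second and
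third rows are printed with upper right entry $-b$ for both signs. We read them
as $\pm T^{-b}$, in agreement with the definition of the manifolds $M^b$ and
$\tilde M^b$ in that paper.}

\begin{thm}\label{summary}
The $\SU(2)$-invariant of every torus bundle has an exact expansion as in
Conjecture~\ref{aec}. Every Chern--Simons value $c_j$ is a phase, with growth
rate
\begin{equation}\label{rate}
 d_j=\tfrac12\max\{\dim F_w: c_j\in\CS(F_w)\}.
\end{equation}
The phases and growth rates are those of Table~\ref{table}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{l|c|c}
$U$ & phases & growth rate\\ \hline
$\pm1$ & $0$ & $1$\\ \hline
$\pm T^{-b}$, $b\ne0$ even & $j^2/b$, \ $0\le j\le\abs b/2$ & $1/2$\\ \hline
$\pm T^{-b}$, $b$ odd & $j^2/b$, \ $0\le j\le(\abs b-1)/2$ & $1/2$\\
 & $-b/4$ & $0$\\ \hline
$\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$, $\abs{a+d}\ne2$ &
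$\dfrac{-c\gamma^2+(a-d)\gamma\beta+b\beta^2}{a+d\pm2}$, \
$\begin{smallmatrix}0\le\beta<\abs c\\[2pt]
0<\gamma\le\abs{a+d\pm2}\end{smallmatrix}$ & $0$
\end{tabular}
\medskip
\caption{The $\SU(2)$-invariants of $T_U$.}\label{table}
\end{table}

\begin{proof}
In view of Theorem~\ref{main}, we only have to list the values $\CS(z)$ and
check that the two terms of \eqref{formula} cannot cancel. Write
$U=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)$ and $\tau=a+d$.
Let $\varphi(z)$ be the determinant with rows $zU$ and $z$, that is,
\[
 \varphi(\xi,\eta)=c\eta^2+(a-d)\xi\eta-b\xi^2 .
\]
Suppose that $z=(\xi,\eta)\in\R^2$ satisfies $zU=wz+(\beta,-\gamma)$ with
$\beta,\gamma\in\Z$. Use Lemma~\ref{cylinder} to pass from $z$ to
$wz+(\beta,0)$ and then to $zU$. This gives
\begin{equation}\label{cs2}
 \CS(z)=w\beta\eta+\gamma(w\xi+\beta)=w\,\varphi(z)\pmod\Z .
\end{equation}

\emph{Trace $\pm2$.} Let $U=\epsilon T^{-b}$ with $\epsilon=\pm1$, where $b$ now
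has the meaning of the first three rows. Then
\[
 F_\epsilon=\{b\xi\in\Z\},\qquad
 F_{-\epsilon}=\{2\xi\in\Z,\ 2\eta-b\xi\in\Z\},
\]
and \eqref{cs2} reads $\CS=b\xi^2$ on the first group and $\CS=-b\xi^2$ on the
second. If $b=0$, then $F_\epsilon$ has dimension $2$ and all values are $0$.
If $b\ne0$, it has dimension $1$ and the values on it are $j^2/b$. The group
$F_{-\epsilon}$ is finite, with values $0$ and $-b/4$. For $b\ne0$, the value
$-b/4$ is of the form $j^2/b$ modulo $\Z$ exactly when $b$ is even. The two
terms of \eqref{formula} carry different powers of $r$, so they do not cancel.

\emph{Other traces.} Now $c\ne0$ and $\det(U-w)=2-w\tau\ne0$, so
$F_w\cong\Z^2/\Z^2(U-w)$ has order $\abs{\tau-2w}$. As $U-w$ commutes with $U$,
we have $\varphi(\beta,-\gamma)=(2-w\tau)\varphi(z)$. Thus \eqref{cs2} becomes
\[
 \CS(z)=\frac{-c\gamma^2+(a-d)\gamma\beta+b\beta^2}{\tau-2w}.
\]
The lattice $\Z^2(U-w)$ contains $(c,d-w)$ and $(0,\tau-2w)$, so the ranges in
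the table reach every point of $F_w$.

The coefficient of $e(rc_j)$ in \eqref{formula} is $p_1C_1+p_{-1}C_{-1}$, where
the $p_w$ are rational and not both zero. It therefore suffices to show that
$C_1/C_{-1}\notin\Q$. Let $L_w$ be the matrix of the map
$v\mapsto(\ell_1,\dots,\ell_n)$. It has the $m_j$ on the diagonal, $-1$ next to
the diagonal, and $-w$ in the two remaining corners. By \eqref{iso},
\[
 2^n\Delta_w=\abs{\det L_w}=\abs{F_w}=\abs{\tau-2w}.
\]
In the expansion of $\det L_w$, only the two $n$-cycles use exactly one corner
entry, and each of them contributes $-w$. Hence $\det L_w=P-2w$ with $P$
independent of $w$. Comparing absolute values for $w=\pm1$ gives $P=\tau$ (a
known identity; see \cite{GMST}). Since $e(\sigma_w/4)=i^n\sgn\det L_w$,
equation \eqref{const} yields
\[
 C_w^2=\tfrac14\,\zeta^2\,i^n\,(\tau-2w).
\]
So $(C_1/C_{-1})^2=(\tau-2)/(\tau+2)$. This is not the square of a rational
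number, because $\tau^2-4$ is not a perfect square.
\end{proof}

\subsection{The growth rates and twisted cohomology}
The growth rate conjecture follows from \eqref{rate} and the Wang sequence, a
standard tool for mapping tori (compare \cite{And13}).

\begin{thm}\label{growth}
For $G=\SU(2)$, Conjecture~\ref{grc} holds for every torus bundle.
\end{thm}

\begin{proof}
Let $A$ be a flat connection on $T_U$ that restricts to $A_z$ on $\Sigma$, with
holonomy $h$ around the base. Let $\Phi_i$ be the monodromy acting on
$H^i(\Sigma,\Ad)$. The Wang sequence gives $H^0(T_U,\Ad)=\ker(\Phi_0-1)$ and
\[
 0\to\coker(\Phi_0-1)\to H^1(T_U,\Ad)\to\ker(\Phi_1-1)\to0 .
\]
Hence $h^1_A-h^0_A=\dim\ker(\Phi_1-1)\ge0$. Non-trivial characters of $\Z^2$
have no cohomology. So $H^1(\Sigma,\Ad)=H^1(\Sigma,\R)\otimes\frakz$, where
$\frakz\subset\mathfrak{su}(2)$ is the centralizer of the holonomy of $A_z$,
and $\Phi_1=U^*\otimes\Ad h$ for a suitable direction of the base loop. There
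are two possibilities.

(a) $z\ne-z$ in $(\R/\Z)^2$. Then $z$ lies in exactly one $F_w$, and $h$ acts
on the line $\frakz$ by $w$. Thus $h^1_A-h^0_A=\dim F_w$.

(b) $z=-z$. Then $z\in F_1\cap F_{-1}$, $\frakz=\mathfrak{su}(2)$, and $h$ is
arbitrary. The eigenvalues of $\Ad h$ are $1$ and $e(\pm\vartheta)$. For all
but finitely many $\vartheta$ we get $h^1_A-h^0_A=\dim F_1$.

By \eqref{rate}, we have $0\le h^1_A-h^0_A\le2d_j$ on a dense subset of
$\calM_j$. The same bounds then hold for the value on any non-empty Zariski
open set on which this number is constant. This settles the case $d_j=0$. If
$d_j>0$, choose $w$ attaining the maximum in \eqref{rate}. Some component of
$F_w$ with value $c_j$ has positive dimension, so it contains points of type
(a). The condition $z\notin F_{-w}$ therefore defines a non-empty Zariski open
subset of $\calM_j$, and on it $h^1_A-h^0_A=2d_j$.
\end{proof}

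\section{Further remarks}\label{further}

\subsection{Closed formulas in trace $2$}
Let $M^b$ be the bundle with monodromy $T^{-b}$, $b\ne0$. Since $\mathsf T$ is
diagonal, Lemma~\ref{recip} applies to this case without passing to a word. For
comparison with \cite{AJ} we use the framing $\nu=-b$. Then $T^{-b}$ acts on
$V_k$ as multiplication by $e\bigl(b(\kappa-\abs\lambda^2)/2r\bigr)$, where
$\kappa=N(N^2-1)/12$.

First let $N=2$. For $0\le j\le k$, let $L_j\subset M^b$ be the twist curve in
a fibre, framed by the fibre and coloured by the representation of dimension
$j+1$. Put $I_j=\{-j,-j+2,\dots,j\}$. The next result is
\cite[Theorem~3.1.3]{AJ}.

\begin{prop}
For $G=\SU(2)$,
\begin{multline*}
 Z_k(M^b,L_j)=e\Bigl(\frac b{4r}\Bigr)\biggl[
 e\Bigl(-\frac{\sgn b}8\Bigr)\sqrt{\frac r{2\abs b}}
 \sum_{p\in I_j}\sum_{s\bmod b}e\Bigl(\frac{(2rs+p)^2}{4br}\Bigr)\\
 -\frac{j+1}2\Bigl(1+(-1)^je\Bigl(-\frac{br}4\Bigr)\Bigr)\biggr].
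\end{multline*}
\end{prop}

\begin{proof}
The alcove consists of the weights $m/2$ with $0<m<r$. The knot acts on the
corresponding basis vector by the usual eigenvalue
$\sin(\pi(j+1)m/r)/\sin(\pi m/r)=\sum_{p\in I_j}e(pm/2r)$. So the invariant is
$e(b/4r)\sum_{m=1}^{r-1}f(m)$, where
\[
 f(m)=\sum_{p\in I_j}e\Bigl(\frac{-bm^2+2pm}{4r}\Bigr).
\]
The function $f$ is even and has period $2r$, so
$\sum_{m=1}^{r-1}f(m)=r\avg_\Z f-\frac12(f(0)+f(r))$. Apply Lemma~\ref{recip}
with $\Gamma=\Z$, $Q(m)=-bm^2/4r$ and $\psi=-p/b$. Here $\Delta=\abs b/2r$ and
$\Gamma^\#=(2r/b)\Z$.
\end{proof}

\begin{prop}\label{su3}
For $G=\SU(3)$,
\begin{multline*}
 Z_k(M^b)=e\Bigl(\frac br\Bigr)\biggl[
 -\frac{i\sqrt3\,r}{6b}\sum_{s,s'\bmod b}e\Bigl(r\,\frac{s^2-ss'+s'^2}b\Bigr)\\
 -\frac12\,e\Bigl(-\frac{\sgn b}8\Bigr)\sqrt{\frac{3r}{2\abs b}}
 \sum_{s\bmod2b}e\Bigl(\frac{3rs^2}{4b}\Bigr)
 +\frac13+\frac23\,e\Bigl(-\frac{br}3\Bigr)\biggr].
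\end{multline*}
The phases are precisely the Chern--Simons values of $M^b$.
\end{prop}

\begin{proof}
Projecting onto $V_k$ gives
\[
 Z_k(M^b)=\frac{e(b/r)}6\sum_{w\in S_3}\det(w)
 \sum_{\lambda\in D,\ w\lambda=\lambda}e\Bigl(-\frac{b\abs\lambda^2}{2r}\Bigr).
\]
Let $\omega=\frac13\diag(2,-1,-1)$, so that $\abs\omega^2=\frac23$. The
identity fixes all $3r^2$ elements of $D$. The transposition $(2\,3)$ fixes the
$3r$ multiples of $\omega$. A $3$-cycle $w$ has $(1-w)\Lambda^*=\Lambda$, so it
fixes only $0$ and $\pm r\omega$. For the first two classes, apply
Lemma~\ref{recip} to $Q(\lambda)=-b\abs\lambda^2/2r$ with
\[
 (\Gamma,\Gamma^\#,\Delta)=\Bigl(\Lambda^*,\frac rb\Lambda,\frac{b^2}{3r^2}\Bigr)
 \quad\text{and}\quad
 \Bigl(\Z\omega,\frac{3r}{2b}\Z\omega,\frac{2\abs b}{3r}\Bigr)
\]
respectively. This proves the formula.

In \eqref{formula}, conjugate elements of $W$ give equal terms, and the three
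conjugacy classes have $\dim F_w=2,1,0$. So nothing cancels, and every
Chern--Simons value is a phase.
\end{proof}

\begin{rem}
For $b>0$, Proposition~\ref{su3} corresponds to \cite[Theorem~4.1.1]{AJ}. As
printed in the arXiv version, that formula has prefactor $e(1/r)$ and a first
term three times ours. For $b=1$ and $k=0$ the invariant must equal $1$, and
our formula gives $e(\frac13)\bigl(-\frac{\sqrt3}2i-\frac32+1\bigr)=1$. The
difference affects neither the phases nor the growth rates.
\end{rem}

\subsection{Higher rank}
For $N>3$, Andersen and J{\o}rgensen expected $Z_k(M^b)$ to split into
contributions of different orders in $r$, each carrying the Chern--Simons
values of flat connections of a given type \cite[Remark~4.2.4]{AJ}.
Theorem~\ref{main} provides such a splitting for every monodromy, indexed by
the conjugacy classes of $S_N$. For general $N$ and $U$ we have not excluded
cancellation between terms of \eqref{formula} with the same phase and the same
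power of $r$. This does not matter for Conjecture~\ref{aec}, but we make no
claim about Conjecture~\ref{grc} when $N\ge3$.

\end{document}
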